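# The sharp well-posedness threshold for semilinear Schrödinger and wave equations with partially regular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh, Lee and Seo proved subcritical local well-posedness for nonlinear Schrödinger and wave equations whose data have extra regularity in only two variables and one variable, respectively. We allow a different regularity $s_j$ in each variable and determine the exact range of admissible powers. The threshold is given by an explicit effective dimension $D(s_1,\dots,s_N)$. The equations are well-posed below the threshold and exhibit norm inflation above it. At the threshold they are well-posed unless $\sum_{s_j>\tau}1/s_j=2$ for some $\tau\ge0$, in which case there is again norm inflation.

## 1. Introduction

Let $p=1+\alpha>1$. For $z\in\mathbb R^N$ and a nonlinearity $F$ of degree $p$, consider

$$i\partial_tu+\Delta u=F(u),\qquad u(0)=f,\tag{NLS}$$

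$$\partial_t^2u-\Delta u=F(u),\qquad (u,\partial_tu)(0)=(f,g).\tag{NLW}$$

### Previous results

In the isotropic space $H^s$ with $0\le s<N/2$, (NLS) is locally well-posed for $\alpha\le 4/(N-2s)$ when $F$ is smooth enough [CW, CFH]. Beyond this range there is norm inflation for $s>0$, under smoothness conditions on $F$ [CCT]. For (NLW) see [LS, CCT].

Koh, Lee and Seo [KLS] observed that regularity in a few variables suffices. They proved local existence and uniqueness in two settings:

- for (NLS) in $L^2_x(\mathbb R^{N-2};H^s_y(\mathbb R^2))$, when $N\ge3$, $0<s\le1$ and $\alpha<4/(N-2s)$;
- for (NLW) with $\langle\partial_N\rangle^{s-1/2}(f,g)\in\dot H^{1/2}\times\dot H^{-1/2}$, when $\frac12<s\le1$ and $2/(N-1)<\alpha<4/(N-2s)$.

Later work treats higher-order dispersion [KMSS] and tori [BCM], again with two regular variables and strictly subcritical powers. Earlier, Tzvetkov and Visciglia [TV] proved small data scattering for cubic NLS on $\mathbb R^2\times M^k$, with $M^k$ compact, in $L^2_xH^s_y$ for $s>k/2$. Their method uses dispersion only in $x$ and also applies to Euclidean $y$.

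### Results

For $\mathbf s=(s_1,\dots,s_N)\in[0,\infty)^N$ put

$$\|f\|_{H^{\mathbf s}}^2=\|f\|_2^2+\sum_j\||\partial_j|^{s_j}f\|_2^2,\qquad \|(f,g)\|_{\mathcal H^{\mathbf s}}=\||\nabla|^{1/2}f\|_{H^{\mathbf s}}+\||\nabla|^{-1/2}g\|_{H^{\mathbf s}}.$$

Define the *effective dimension*

$$D=\max_{\tau\ge0}\Theta(\tau),\qquad \Theta(\tau)=\sum_{j=1}^N\min\Big(1,\frac{\tau}{s_j}\Big)-2\tau,$$

where a summand with $s_j=0$ equals $1$. Call $\mathbf s$ *exceptional* if

$$\sum_{j:\,s_j>\tau}\frac1{s_j}=2\quad\text{for some }\tau\ge0 .$$

The function $\Theta$ is concave and piecewise linear, with right derivative $\sum_{s_j>\tau}1/s_j-2$. So $\mathbf s$ is exceptional exactly when $\Theta$ has more than one maximizer. Also $0\le D\le N$, and $D=N$ only if $\mathbf s=0$.

For well-posedness we assume the following. Derivatives of $F$ are taken in the real sense.

**(F)** $F\in C^1(\mathbb C;\mathbb C)$, $F(0)=0$, $|F'(\zeta)|\lesssim|\zeta|^\alpha$, and one of the following holds:

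1. $\max s_j\le1$;
2. $F$ is positively homogeneous of degree $p$ and smooth away from $0$, and $\max s_j<p$;
3. $F$ is a homogeneous polynomial of degree $p$ in $\zeta,\bar\zeta$.

Case 1 contains the nonlinearities of [KLS].

Fix $K=N+\lceil\max s_j\rceil$. *Local well-posedness* in a space $X$ means that every datum has a neighbourhood on which, for some $T>0$, there is a continuous solution map into $C([0,T];X)$. Uniqueness holds in the Strichartz class $S\cap Z$ of Section 2, which contains $C([0,T];H^K)$.

*Norm inflation* means that for every $\eta>0$ there are $t_\eta<\eta$ and a solution $u\in C([0,t_\eta];H^K)$ whose $X$-norm is less than $\eta$ at time $0$ and greater than $1/\eta$ at time $t_\eta$. Then no extension of the $H^K$ flow is continuous at the origin of $X$.

**Theorem A (Schrödinger).** Let $N\ge1$.

(a) Assume (F). Suppose that $\alpha D<4$, or that $\alpha D=4$ and $\mathbf s$ is not exceptional. Then (NLS) is locally well-posed in $H^{\mathbf s}$. If $\alpha D<4$, the existence time depends only on the norm of the data. If $\alpha N\ge4$, small data give global solutions that scatter in $H^{\mathbf s}$.

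(b) Let $F(u)=\pm|u|^\alpha u$ and $\mathbf s\ne0$. Suppose that $\alpha D>4$, or that $\alpha D=4$ and $\mathbf s$ is exceptional. Then (NLS) exhibits norm inflation in $H^{\mathbf s}$.

**Theorem B (wave).** Let $N\ge2$ and $\alpha>2/(N-1)$.

(a) Assume (F). Suppose that $\alpha(D-1)<4$, or that $\alpha(D-1)=4$ and $\mathbf s$ is not exceptional. Then (NLW) is locally well-posed in $\mathcal H^{\mathbf s}$. If $\alpha(D-1)<4$, the existence time depends only on the norm of the data. If $\alpha(N-1)\ge4$, small data give global solutions that scatter in $\mathcal H^{\mathbf s}$.

(b) Let $F(u)=\pm|u|^\alpha u$ or $\pm|u|^p$. Suppose that $\alpha(D-1)>4$, or that $\alpha(D-1)=4$ and $\mathbf s$ is exceptional. Then (NLW) exhibits norm inflation in $\mathcal H^{\mathbf s}$.

For $L^2_x(\mathbb R^{N-k};H^s_y(\mathbb R^k))$ we have $D=N-\min(2s,k)$, and the only exceptional value is $s=k/2$. Theorem A therefore gives the following.

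**Corollary.** Let $1\le k<N$, $s>0$ and $F(u)=\pm|u|^{p-1}u$, where $s<p$ or $p$ is an odd integer. Then (NLS) is locally well-posed in $L^2_x(\mathbb R^{N-k};H^s_y(\mathbb R^k))$ exactly in the following cases, and exhibits norm inflation otherwise.

| Regularity | Powers |
|---|---|
| $s<k/2$ | $p\le1+4/(N-2s)$ |
| $s=k/2$ | $p<1+4/(N-k)$ |
| $s>k/2$ | $p\le1+4/(N-k)$ |

Both theorems of [KLS] thus extend to the critical power $p=1+4/(N-2s)$ when $s<1$, and both fail at that power when $s=1$. The energy-critical NLS is well-posed with one derivative in three variables, but ill-posed with one derivative in two.

Unequal positive regularities give further thresholds. On $\mathbb R^2$ the sharp range for (NLS) is $p\le11/3$ for $\mathbf s=(\frac14,\frac14)$, $p\le5$ for $\mathbf s=(0,1)$, and $p\le19/3$ for $\mathbf s=(\frac14,1)$.

To my knowledge, the new results are the threshold for general $\mathbf s$, the critical theory outside the isotropic case and the range of the method of [TV], and the matching norm inflation, in particular at exceptional thresholds. We do not address large data global existence, or well-posedness for $s_j\ge p$ with non-polynomial $F$.

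**Sources of the method.** The mixed-norm Strichartz estimates follow [KLS]. Contraction in a weaker metric is Kato's device, and Lemma 2 is in the spirit of Tao's frequency envelopes. Norm inflation uses the small dispersion method of [CCT], together with non-vanishing data as in Cazenave and Naumkin [CN] to handle every power $p$. The exceptional case uses a staircase version of Moser's concentrating functions. For related ill-posedness in $H^{N/2}$ with bounded dispersion symbols, see Carles [Ca].

## 2. Spaces and exponents

Order the variables so that $s_1\le\dots\le s_N$. Write $L^{\vec\rho}=L^{\rho_1}_{z_1}\cdots L^{\rho_N}_{z_N}$, with the $z_N$ norm taken first. The Hölder and Young inequalities, hence Bernstein's inequality, and the Riesz–Thorin theorem hold in these spaces exponent by exponent [BP].

The Littlewood–Paley inequality, in one variable or in all of them, holds when all exponents lie in $(1,\infty)$ [Li]. With Minkowski's inequality it gives, for dyadic projections $\Pi_l$ and a mixed Lebesgue space $E$ with exponents in $[2,\infty)$,

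$$\|u\|_E^2\lesssim\sum_l\|\Pi_lu\|_E^2,\qquad\sum_l\|\Pi_lG\|_{E'}^2\lesssim\|G\|_{E'}^2.\tag{1}$$

Fix $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. If $s_j>0$, let $P_{j,l}$ be the Fourier multiplier with symbol $\varphi(2^{-l/s_j}\xi_j)$ for $l\ge1$, and let $P_{j,0}=0$. Define

$$e_{j,l}(u;E)=2^l\|(1-P_{j,l})u\|_E,\qquad\|u\|_{E^{\mathbf s}}=\|u\|_E+\sum_{s_j>0}\big\|(e_{j,l}(u;E))_{l\ge0}\big\|_{\ell^2}.$$

By Plancherel's theorem, $(L^2)^{\mathbf s}=H^{\mathbf s}$.

Given $0\le\theta_1\le\dots\le\theta_N\le1$ and $p+1\le q<\infty$, set

$$\frac1{\mu_j}=\frac{1-\theta_j}{p+1},\qquad\frac1{\rho_j}=\frac1{\mu_j}+\frac{\theta_j}2,\qquad d=\sum_j(1-\theta_j),\qquad\beta=1-\frac{p+1}q,$$

$$S=L^q([0,T];L^{\vec\rho}),\qquad Z=L^q([0,T];L^{\vec\mu}).$$

Then

$$p+1\ge\rho_1\ge\dots\ge\rho_N\ge2,\qquad\frac\alpha{\mu_j}+\frac1{\rho_j}=\frac1{\rho_j'},\qquad\sum_j\Big(\frac12-\frac1{\rho_j}\Big)=\frac{\alpha d}{2(p+1)}.\tag{2}$$

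Hölder's inequality gives

$$\|F(u)-F(v)\|_{S'}\lesssim T^\beta(\|u\|_Z+\|v\|_Z)^\alpha\|u-v\|_S.\tag{3}$$

If $\beta=0$ we allow $T=\infty$, with $T^\beta=1$. Implicit constants in Sections 2–4 are independent of $T$.

**Lemma 1.** Let $d\in[D,N]$, with $d>D$ if $\mathbf s$ is exceptional. Then the $\theta_j$ can be chosen so that $\sum(1-\theta_j)=d$ and

$$\|u\|_Z\lesssim\|u\|_{S^{\mathbf s}}.$$

*Proof.* If $\mathbf s=0$, take $\theta=0$, so that $Z=S$. Assume $\mathbf s\neq0$. We always take $\theta_j=0$ when $s_j=0$, and we put $\kappa(\theta)=\sum_{s_j>0}\theta_j/(2s_j)$. Let $\tau$ be the smallest maximizer of $\Theta$.

If $\tau=0$, then $\sum_{s_j>0}1/s_j\le2$. Put $\theta_j^*=1$ whenever $s_j>0$. Then $\sum(1-\theta_j^*)=D$ and $\kappa(\theta^*)\le1$, with equality only for exceptional $\mathbf s$.

If $\tau>0$, then $\sum_{s_j>\tau}1/s_j\le2<\sum_{s_j\ge\tau}1/s_j$. Put $\theta_j^*=0$, $\vartheta$ or $1$ according as $s_j<\tau$, $s_j=\tau$ or $s_j>\tau$. Choose $\vartheta\in[0,1)$ so that $\kappa(\theta^*)=1$. Then $\vartheta=0$ only for exceptional $\mathbf s$. For $s_j>0$ we have $\min(1,\tau/s_j)=1-\theta_j^*+\tau\theta_j^*/s_j$, and summing gives $\sum(1-\theta_j^*)=D$.

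Now let $\theta=\frac{N-d}{N-D}\theta^*$, so that $\sum(1-\theta_j)=d$. By the hypothesis on $d$, either $\kappa(\theta)<1$, or $\kappa(\theta)=1$ and some $\theta_j$ lies in $(0,1)$.

Put $Q_l=\prod_{s_j>0}P_{j,l}$, $u_l=(Q_l-Q_{l-1})u$ and $c_l=2^l\|u_l\|_S$. Then $u=\sum_{l\ge1}u_l$ and $\|c\|_{\ell^2}\lesssim\|u\|_{S^{\mathbf s}}$. Bernstein's inequality gives $\|u_l\|_Z\lesssim2^{(\kappa-1)l}c_l$. This settles the case $\kappa<1$.

If $\kappa=1$, choose $j$ with $0<\theta_j<1$, so that $\rho_j<\mu_j<\infty$. Let $Z_\pm$ be $Z$ with $1/\mu_j$ replaced by $1/\mu_j\pm\epsilon$, for a small $\epsilon>0$. Then $\|u_l\|_{Z_\pm}\lesssim2^{\mp\epsilon l/s_j}c_l$. The space $Z/2$ obtained by halving all exponents of $Z$ is normed, so

$$\|u\|_Z^2\le2\sum_{i\le l}\|u_iu_l\|_{Z/2}\le2\sum_{i\le l}\|u_i\|_{Z_-}\|u_l\|_{Z_+}\lesssim\sum_{i\le l}2^{-\epsilon(l-i)/s_j}c_ic_l\lesssim\|c\|_{\ell^2}^2.\qquad\square$$

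## 3. The nonlinear estimate

**Lemma 2.** Assume (F), and choose $\theta$ as in Lemma 1. Then

$$\|F(u)\|_{(S')^{\mathbf s}}\lesssim T^\beta\|u\|_{S^{\mathbf s}}^p.\tag{4}$$

If $\|u^\nu\|_{S^{\mathbf s}},\|u\|_{S^{\mathbf s}}\le\eta$ and $u^\nu\to u$ in $S$, then

$$\limsup_\nu\|F(u^\nu)-F(u)\|_{(S')^{\mathbf s}}\lesssim T^\beta\eta^\alpha\limsup_\nu\|u^\nu-u\|_{S^{\mathbf s}}.\tag{5}$$

*Proof.* The $S'$ norms are controlled by (3). Fix $j$ with $s=s_j>0$, and drop $j$ from the notation. We postpone the case where (F1) holds and $s=1$. In all other cases we prove, for some $\epsilon>0$, that

$$e_l(F(u);S')\lesssim T^\beta\|u\|_Z^\alpha\,b_l(u),\qquad b_l(u)=\sum_{i\le l}2^{-\epsilon(l-i)}e_i(u;S).\tag{6}$$

*Step 1: bounds on $F$.* Take $\sigma=1$ in case (F1), $\sigma=p$ in case (F2), and an integer $\sigma>s$ in case (F3). Put $2\epsilon=\sigma/s-1>0$. Write $\sigma=n+\vartheta$ with $n\ge0$ an integer and $0<\vartheta\le1$. For $i\le n$,

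$$|F^{(i)}(\zeta)|\lesssim|\zeta|^{p-i},\qquad|F^{(i)}(\zeta)-F^{(i)}(\zeta')|\lesssim(|\zeta|+|\zeta'|)^{p-i-\vartheta}|\zeta-\zeta'|^\vartheta.$$

Negative exponents occur only in case (F3). The corresponding left sides then vanish, and those terms are omitted below.

*Step 2: bounds on the low frequencies.* Fix $l$. Put $\lambda_i=2^{i/s}$, $u_i=(P_i-P_{i-1})u$, $g=P_lu=\sum_{1\le i\le l}u_i$, and

$$M=\|u\|_Z,\qquad B=\lambda_l^\sigma2^{-l}b_l(u).$$

For $i\le l$ we have $\|u_i\|_Z\lesssim M$ and $\lambda_i^\sigma\|u_i\|_S\lesssim2^{-\epsilon(l-i)}B$.

For $0\le c\le\sigma$, let $E_c$ be the mixed Lebesgue space whose reciprocal exponents are $1-c/\sigma$ times those of $Z$ plus $c/\sigma$ times those of $S$. Let $M_c=M^{1-c/\sigma}B^{c/\sigma}$. Hölder's inequality and a geometric sum give $\sum_{i\le l}\lambda_i^c\|u_i\|_{E_c}\lesssim M_c$ for $c>0$.

Write $\delta_h$ for the difference with step $h$ in $z_j$. Bernstein's inequality now gives $\|g\|_{E_0}\lesssim M_0$, $\|\delta_hg\|_{E_1}\lesssim|h|M_1$, and, for integers $1\le c\le n$,

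$$\|\partial^cg\|_{E_c}\lesssim M_c,\qquad\|\delta_h\partial^cg\|_{E_{c+\vartheta}}\lesssim|h|^\vartheta M_{c+\vartheta}.$$

*Step 3: proof of (6).* By the chain rule, $|\delta_h\partial^nF(g)|$ is bounded by a sum of products

$$|g|^{p-i-\vartheta}|\delta_hg|^\vartheta\prod_{a=1}^i|\partial^{c_a}g|\qquad\text{and}\qquad|g|^{p-i}|\delta_h\partial^{c_1}g|\prod_{a=2}^i|\partial^{c_a}g|.$$

Here $c_a\ge1$, $\sum c_a=n$, and factors may be translated by $h$. Estimate each factor in the space $E_c$ assigned to it in Step 2. In each product the powers sum to $p$, and the indices $c$, weighted by those powers, sum to $\sigma$. So (2) and Hölder's inequality give

$$\|\delta_h\partial^nF(g)\|_{S'}\lesssim T^\beta|h|^\vartheta M^\alpha B.$$

The kernel of $P_l$ has integral $1$, and all its higher moments vanish. Taylor's formula therefore yields

$$\|(1-P_l)F(g)\|_{S'}\lesssim\lambda_l^{-\sigma}T^\beta M^\alpha B=T^\beta M^\alpha2^{-l}b_l(u).$$

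By (3), $\|F(u)-F(g)\|_{S'}\lesssim T^\beta M^\alpha2^{-l}e_l(u;S)$. This proves (6).

*Step 4: consequences.* Young's inequality in $\ell^2$ and Lemma 1 turn (6) into the $j$-th part of (4). For (5), note that $e_l(F(u^\nu)-F(u);S')\to0$ for each fixed $l$, by (3). For $l>L$, (6) gives

$$e_l(F(u^\nu)-F(u);S')\lesssim T^\beta\eta^\alpha\big(b_l(u^\nu-u)+2b_l(u)\big).$$

Take $\ell^2$ norms, let $\nu\to\infty$, and then let $L\to\infty$.

*Step 5: the case (F1) with $s=1$.* By (1) and Bernstein's inequality,

$$\|\partial u\|_S\lesssim\|e_l(u;S)\|_{\ell^2},\qquad\|e_l(G;S')\|_{\ell^2}\lesssim\|G\|_{S'}+\|\partial G\|_{S'}.$$

So (4) follows from $\partial F(u)=F'(u)\partial u$ and Hölder's inequality. For (5), write

$$\partial(F(u^\nu)-F(u))=F'(u^\nu)\partial(u^\nu-u)+\Gamma_\nu\partial u,\qquad\Gamma_\nu=F'(u^\nu)-F'(u).$$

The first term obeys the required bound. The functions $\Gamma_\nu$ tend to $0$ locally in measure. They are bounded in the mixed space with exponents $(q/\alpha,\vec\mu/\alpha)$, each of which strictly exceeds the corresponding exponent of $S'$. Hence $\Gamma_\nu\psi\to0$ in $S'$ for bounded, compactly supported $\psi$. Such $\psi$ are dense in $S$, and multiplication by $\Gamma_\nu$ is uniformly bounded from $S$ to $S'$. Thus $\Gamma_\nu\partial u\to0$ in $S'$. $\square$

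## 4. Proof of Theorems A(a) and B(a)

### Linear estimates

The vector $(\frac12-\frac1{\rho_j})_j$ is nonincreasing. It is therefore a convex combination of the vectors $(\frac12,\dots,\frac12,0,\dots,0)$ with $n$ nonzero entries, $0\le n\le N$. These correspond to the spaces $L^\infty_xL^2_y$ with $(x,y)\in\mathbb R^n\times\mathbb R^{N-n}$.

*Schrödinger equation.* The hypotheses allow a choice of $d>0$ in Lemma 1 with $\alpha d\le4$. We can take $\alpha d<4$ if $\alpha D<4$, and we can take $\alpha d=4$ if $\alpha N\ge4$. Define

$$\frac2q=\frac{\alpha d}{2(p+1)},\qquad\text{so that}\qquad p+1\le q<\infty,\quad\beta=1-\frac{\alpha d}4.$$

The explicit kernel in $x$ and unitarity in $y$ give $\|e^{it\Delta}f\|_{L^\infty_xL^2_y}\lesssim|t|^{-n/2}\|f\|_{L^1_xL^2_y}$. By interpolation and (2), $e^{it\Delta}$ maps $L^{\vec\rho\,'}$ to $L^{\vec\rho}$ with norm $O(|t|^{-2/q})$. The Hardy–Littlewood–Sobolev inequality and the $TT^*$ argument give

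$$\|u\|_S+\|u\|_{C_tL^2}\lesssim\|u(0)\|_2+\|(i\partial_t+\Delta)u\|_{S'}.$$

*Wave equation.* Choose $d$ in Lemma 1 with $2<\alpha(d-1)\le4$. We can take $\alpha(d-1)<4$ if $\alpha(D-1)<4$, and we can take $\alpha(d-1)=4$ if $\alpha(N-1)\ge4$. Define

$$\frac1q=\frac{\alpha d}{2(p+1)}-\frac12,\qquad\text{so that}\qquad p+1\le q<\infty,\quad\beta=2-\frac{\alpha(d-1)}2.$$

Let $\Pi_0$ be a smooth cutoff to $|\xi|\sim1$. By stationary phase [KLS, Lemma 2.1],

$$\|e^{it|\nabla|}\Pi_0f\|_{L^\infty_xL^2_y}\lesssim\langle t\rangle^{-(n-1)/2}\|f\|_{L^1_xL^2_y}\qquad(1\le n\le N).$$

Interpolating these bounds and the $L^2$ bound gives decay from $L^{\vec\rho\,'}$ to $L^{\vec\rho}$ with exponent

$$\sum_{j\ge2}\Big(\frac12-\frac1{\rho_j}\Big)=\frac1q+\frac1{\rho_1}\ge\frac2q.$$

As before, this gives the homogeneous and retarded estimates at unit frequency. Since $\sum_j(\frac12-\frac1{\rho_j})-\frac1q=\frac12$, scaling and (1) yield

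$$\|u\|_S+\|(u,\partial_tu)\|_{C_t(\dot H^{1/2}\times\dot H^{-1/2})}\lesssim\|(u,\partial_tu)(0)\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|(\partial_t^2-\Delta)u\|_{S'}.$$

*Both equations.* Write $X=H^{\mathbf s}$ and $\mathbf u=u$ for (NLS), and $X=\mathcal H^{\mathbf s}$ and $\mathbf u=(u,\partial_tu)$ for (NLW). The operators $P_{j,l}$ commute with the linear flows. So a linear solution with forcing $G$ satisfies

$$\|u\|_{S^{\mathbf s}}+\|\mathbf u\|_{C_tX}\lesssim\|\mathbf u(0)\|_X+\|G\|_{(S')^{\mathbf s}}.\tag{7}$$

### The fixed point

Suppose the free solution satisfies

$$\|u_{\rm lin}\|_{S^{\mathbf s}}<\eta,\qquad T^\beta\eta^\alpha\le c_0,\tag{8}$$

where $c_0$ is a small constant. The ball $\{\|u\|_{S^{\mathbf s}}\le2\eta\}$ is closed in $S$, by Fatou's lemma. By (3), (4), (7) and Lemma 1, the Duhamel map preserves this ball and contracts the $S$-distance. Its fixed point satisfies $\mathbf u\in C_tX$, by (7).

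Since $q<\infty$, dominated convergence shows that $\|u_{\rm lin}\|_{S^{\mathbf s}}\to0$ as $T\to0$. So (8) can be arranged for every datum, and by (7) it persists on a neighbourhood of that datum. If $\beta>0$, we may instead take $\eta\sim\|\mathbf u(0)\|_X$, and then $T$ depends only on this norm.

Uniqueness in $S\cap Z$ follows from (3) and the linear estimates, after dividing $[0,T]$ into intervals on which the $Z$ norms of both solutions are small.

For continuous dependence, let the data converge in $X$. The contraction estimate gives $u^\nu\to u$ in $S$. By (5) and (7), the finite number $\limsup\|u^\nu-u\|_{S^{\mathbf s}}$ is at most half of itself, so it is zero. A second application of (5) and (7) gives convergence in $C_tX$.

If $\beta=0$, small data satisfy (8) with $T=\infty$. The $(S')^{\mathbf s}$ norm of $F(u)$ on $[t,\infty)$ tends to zero as $t\to\infty$, so (7) gives scattering in $X$. Negative times are treated in the same way. $\square$

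## 5. Small dispersion for non-vanishing solutions

From now on $F$ is as in part (b) of the relevant theorem. For $\varepsilon\in[0,1]^N$ let $\Delta_\varepsilon=\sum\varepsilon_j\partial_j^2$. Denote by $(E_\varepsilon)$ the relevant one of the problems

$$i\partial_tv+\Delta_\varepsilon v=F(v),\quad v(0)=\phi;\qquad\qquad\partial_t^2v-\Delta_\varepsilon v=F(v),\quad(v,\partial_tv)(0)=(\phi,0).$$

Fix an integer $m>\max(K,N/\alpha)$ and put $w=\langle z\rangle^{-m}$. Then $w^\alpha\in L^2$. Let $B^J$ be the space of $C^J$ functions with finite norm $\max_{|\gamma|\le J}\|\partial^\gamma v/w\|_\infty$. Note that $B^J\subset H^J\cap L^1$, and hence $B^J\subset\dot H^{-1/2}$ when $N\ge2$.

**Lemma 3.** Let $J\ge2(m+N)$, $J'=J-m-N$ and $\phi\in\bigcap_iB^i$. Suppose $v_*\in C([0,T];B^J)$ solves $(E_{\varepsilon_*})$ and $|v_*|\ge cw$ for some $c>0$. Then for $\varepsilon$ near $\varepsilon_*$, the problem $(E_\varepsilon)$ has a solution $v_\varepsilon$ on $[0,T]$ with the same data, and $v_\varepsilon\to v_*$ in $C([0,T];B^{J'})$ as $\varepsilon\to\varepsilon_*$. For the wave equation, $\partial_tv_\varepsilon\to\partial_tv_*$ in the same space.

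*Proof.* Both problems have the form

$$v=U_\varepsilon(t)\phi+\int_0^tW_\varepsilon(t-t')F(v(t'))\,dt',$$

where $(U_\varepsilon,W_\varepsilon)$ is $(e^{it\Delta_\varepsilon},-ie^{it\Delta_\varepsilon})$ or $\big(\cos(t\sqrt{-\Delta_\varepsilon}),\ \sin(t\sqrt{-\Delta_\varepsilon})/\sqrt{-\Delta_\varepsilon}\big)$. Define

$$\|r\|_Y=\sum_{|\nu|\le m,\ |\nu|+|\gamma|\le J}\|z^\nu\partial^\gamma r\|_2.$$

Sobolev embedding gives $Y\subset B^{J'}$. We need three facts.

(i) *The operators $U_\varepsilon(t)$ and $W_\varepsilon(t)$ are uniformly bounded on $Y$ and strongly continuous in $(\varepsilon,t)\in[0,1]^N\times[0,T]$.* For the Schrödinger group this follows from $z_jU_\varepsilon=U_\varepsilon(z_j-2it\varepsilon_j\partial_j)$. For the wave propagators, every $\xi$-derivative of the symbols is uniformly bounded and continuous in $(\varepsilon,t)$. Leibniz's rule on the Fourier side then gives the claim.

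(ii) *If $\phi\in\bigcap_iB^i$, then $U_\varepsilon(t)\phi$ and $W_\varepsilon(t)\phi$ are continuous in $(\varepsilon,t)$ with values in $B^J$.* For a large integer $M$, the symbols multiplied by $\langle\xi\rangle^{-2M}$ are continuous with values in $H^{m+N}$. Their kernels are therefore continuous with values in $L^1(\langle z\rangle^mdz)$. Convolve these kernels with $(1-\Delta)^M\phi$ and use $w(z-z')\lesssim w(z)\langle z'\rangle^m$.

(iii) *For some $\varrho>0$, $F$ is Lipschitz from the $2\varrho$-ball about $v_*(t)$ in $B^J+Y$ into $Y$, uniformly in $t$.* For small $\varrho$, every $v$ in this ball satisfies $|v|\sim w$, so $|F^{(i)}(v)|\lesssim w^{p-i}$ for all $i$. Also $|\partial^\gamma v|\lesssim w$ for $|\gamma|\le J/2$, since $J/2\le J'$. In each term of the chain rule at most one factor has order greater than $J/2$. Hence

$$|\partial^\gamma F(v)|\lesssim w^\alpha\sum_{|\gamma'|\le|\gamma|}|\partial^{\gamma'}v|\qquad(|\gamma|\le J).$$

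Since $w^\alpha\in L^2\cap L^\infty$, we have $\|z^\nu w^\alpha\partial^{\gamma'}v\|_2\lesssim\|v\|_{B^J+Y}$ for all indices that occur in the norm of $Y$. So $F(v)\in Y$. The same computation gives $\|F'(v)\tilde v\|_Y\lesssim\|\tilde v\|_{B^J+Y}$, and integrating along segments proves (iii).

By (i) and (iii), $r_*=v_*-U_{\varepsilon_*}\phi$ belongs to $C([0,T];Y)$. Give this space the norm $\sup_te^{-\Gamma t}\|r(t)\|_Y$, with $\Gamma$ large, and consider

$$\Phi_\varepsilon(r)=\int_0^tW_\varepsilon(t-t')F\big(U_\varepsilon(t')\phi+r(t')\big)\,dt'.$$

For $\varepsilon$ near $\varepsilon_*$, facts (i)–(iii) show that $\Phi_\varepsilon$ is $\frac12$-Lipschitz on the ball of radius $\varrho e^{-\Gamma T}$ about $r_*$. They also show that $\Phi_\varepsilon(r_*)\to r_*$. So $\Phi_\varepsilon$ has a fixed point $r_\varepsilon$, and $r_\varepsilon\to r_*$. Put $v_\varepsilon=U_\varepsilon\phi+r_\varepsilon$.

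For the wave equation, apply (i)–(iii) also to

$$\partial_tv_\varepsilon=W_\varepsilon(t)\Delta_\varepsilon\phi+\int_0^tU_\varepsilon(t-t')F(v_\varepsilon(t'))\,dt'.\qquad\square$$

We shall use the following solutions $v^0$ of $(E_0)$ with $\phi=w$. They satisfy the hypotheses of Lemma 3 for every $J$.

- For (NLS), $v^0=we^{\mp itw^\alpha}$, on any interval $[0,T]$.
- For (NLW), $v^0=w\,\psi(tw^{\alpha/2})$, where $\psi''=F(\psi)$, $\psi(0)=1$ and $\psi'(0)=0$. Here we fix $T$ so small that $\frac12\le\psi\le2$ on $[0,T]$. Then $\partial_tv^0(T)$ vanishes nowhere.

## 6. Proof of Theorems A(b) and B(b)

Fix a small $\eta>0$. It suffices to find solutions of initial norm at most $C\eta$ that reach norm $c/\eta$ in arbitrarily short time, with $C$ and $c$ independent of $\eta$.

### Scaling

Let $\tau$ be a maximizer of $\Theta$. Necessarily $\tau\le s_N$. For $\lambda\ge1$ put $\lambda_j=\lambda^{\min(1,\tau/s_j)}$, so that $\prod\lambda_j=\lambda^{D+2\tau}$. Let $D_*=D$ for (NLS) and $D_*=D-1$ for (NLW). Given $A>0$, define

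$$a=\lambda^2A^{-\alpha},\qquad b=A\lambda^{-D_*/2},\qquad\varepsilon_j=a(\lambda_j/\lambda)^2,\qquad\text{so that}\quad ab^\alpha=\lambda^{2-\alpha D_*/2}.\tag{9}$$

If $v$ solves $(E_\varepsilon)$ on $[0,T]$, then

$$u(t,z)=A\,v(t/t_0,\lambda_1z_1,\dots,\lambda_Nz_N)$$

solves the original equation on $[0,t_0T]$. Here $t_0=A^{-\alpha}$ for (NLS) and $t_0=A^{-\alpha/2}$ for (NLW). Below we always have $a\le1$ and $\lambda\to\infty$, so $t_0\to0$.

Define

$$\mathcal N_\lambda(g)^2=\lambda^{-2\tau}\|g\|_2^2+\sum_j\lambda^{-2(\tau-s_j)_+}\||\partial_j|^{s_j}g\|_2^2,\qquad[g]^2=\sum_{s_j\ge\tau}\||\partial_j|^{s_j}g\|_2^2.$$

Then $[g]\le\mathcal N_\lambda(g)\le\|g\|_{H^{\mathbf s}}$. If $\tau>0$, then $\mathcal N_\lambda(g)\to[g]$ as $\lambda\to\infty$. For (NLS), a change of variables gives

$$\|u(t_0t)\|_{H^{\mathbf s}}=b\,\mathcal N_\lambda(v(t)).\tag{10}$$

For (NLW), let $\Omega_\lambda$ be the multiplier with symbol $\big(\sum(\lambda_j/\lambda)^2\xi_j^2\big)^{1/2}\le|\xi|$. Then

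$$\|\mathbf u(0)\|_{\mathcal H^{\mathbf s}}=b\,\mathcal N_\lambda(\Omega_\lambda^{1/2}\phi),\qquad\|\mathbf u(t_0T)\|_{\mathcal H^{\mathbf s}}\ge ba^{-1/2}\big[\Omega_\lambda^{-1/2}\partial_tv(T)\big].\tag{11}$$

### The case $\alpha D_*>4$

Take $\phi=w$ and $b=\eta$, and let $\lambda\to\infty$. By (9), $a\to0$ and $\varepsilon\to0$. Lemma 3 gives solutions $v_\varepsilon\to v^0$. By (10) and (11), the initial norm of $u$ is $O(\eta)$.

For (NLW), the final norm is at least $\eta a^{-1/2}[\langle\nabla\rangle^{-1/2}\partial_tv_\varepsilon(T)]$. This tends to infinity, because $\partial_tv^0(T)\ne0$.

For (NLS), the lower limit of the final norm is at least $\eta\||\partial_N|^{s_N}v^0(T)\|_2$, where $s_N>0$. We claim that this tends to infinity with $T$. The Fourier transform of $v^0(T)$ in $z_N$ is bounded by $\int w\,dz_N$, which is square integrable in the other variables. It tends to zero pointwise as $T\to\infty$ by the Riemann–Lebesgue lemma, using $w^\alpha$ as the variable on each half-line $\pm z_N>0$. So for each $R$, the mass of $v^0(T)$ in $\{|\xi_N|\le R\}$ tends to zero. The total mass is constant, which proves the claim. Now choose $T$ large, and then $\lambda$ large.

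### The case $\alpha D_*=4$ with $\mathbf s$ exceptional

Choose $\tau>0$ in the interior of the interval of maximizers, different from every $s_j$. Write $z=(x,y)\in\mathbb R^n\times\mathbb R^k$, where $y$ consists of the variables with $s_j>\tau$. Then

$$\sum_{s_j>\tau}\frac1{s_j}=2,\qquad D=n\ge1.$$

By (9), $b=a^{-1/\alpha}$, so small dispersion now forces $b$ to be large. We compensate by spreading the $y$-variation of the profile over many scales.

Let $\Lambda_Ly=(L^{1/s_j}y_j)_j$. Its Jacobian is $L^2$. The maps $g\mapsto Lg(x,\Lambda_Ly)$ are therefore unitary on $L^2$, and they tend weakly to $0$ as $L\to\infty$. Moreover $|\partial_j|^{s_j}(g\circ\Lambda_L)=L(|\partial_j|^{s_j}g)\circ\Lambda_L$ when $s_j>\tau$. Consequently, for fixed $g_0,\dots,g_M\in H^K_yL^2_x$,

$$\lim_{L\to\infty}\Big[\sum_{l=0}^Mg_l\circ\Lambda_{L^l}\Big]^2=\sum_{l=0}^M[g_l]^2.\tag{12}$$

Fix $\chi\in C_c^\infty(\mathbb R^k;[0,1])$ equal to $1$ near $0$, and put $c_\chi=\sum_{s_j>\tau}\||\partial_j|^{s_j}\chi\|^2_{L^2(\mathbb R^k)}>0$. For $0<\delta<1$ define the staircase

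$$R(y)=(1-\chi(y))|y|+\delta\sum_{l=1}^M\big(1-\chi(\Lambda_{L^l}y)\big).$$

It is smooth and nonnegative, its derivatives of positive order are bounded, and $R(y)-|y|$ is bounded.

Let $\mathcal G$ be the space of $C^{K+2}$ curves $G:[0,\infty)\to L^2(\mathbb R^n)$ with finite norm $\max_{i\le K+2}\sup_r\langle r\rangle^k\|G^{(i)}(r)\|_2$. Put $I(G)=\int_0^\infty\|G'(r)\|_2^2\,dr$. We regard $G(R(y))$ as a function of $(x,y)$.

**Lemma 4.** For $G\in\mathcal G$, the limit $Q_\delta(G)=\lim_{M\to\infty}\lim_{L\to\infty}[G(R)]^2$ exists, and

$$Q_\delta(G)=c_\chi\,\delta\,I(G)+O\big(\delta^2\|G\|_{\mathcal G}^2\big).$$

*Proof.* Normalize $\|G\|_{\mathcal G}=1$. For large $L$, the function $\chi\circ\Lambda_{L^{l-1}}$ equals $1$ on the support of $\chi\circ\Lambda_{L^l}$. Telescoping gives

$$G(R)=G\big(M\delta+(1-\chi)|y|\big)+\sum_{l=1}^Mh_{M-l+1}\circ\Lambda_{L^l},\qquad h_i=G(i\delta-\delta\chi)-G(i\delta).$$

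The first term tends to $0$ in $H^K_yL^2_x$ as $M\to\infty$, by dominated convergence. So (12) gives $Q_\delta(G)=\sum_{i\ge1}[h_i]^2$.

By Taylor's formula, $h_i=-\delta\chi\,G'(i\delta)+O(\delta^2\langle i\delta\rangle^{-k})$ in $H^K_yL^2_x$. Hence

$$[h_i]^2=c_\chi\delta^2\|G'(i\delta)\|_2^2+O\big(\delta^3\langle i\delta\rangle^{-2k}\big).$$

Sum over $i$ and use $\delta\sum_i\|G'(i\delta)\|_2^2=I(G)+O(\delta)$. $\square$

We now choose the parameters in the order $T,a,M,L,\lambda$. For (NLS) take $T=\eta^{-2}$. For (NLW) keep the $T$ fixed in Section 5.

*Step 1: dispersion in $x$ only.* Let $\varepsilon_*=(a,\dots,a,0,\dots,0)$, with $n$ entries equal to $a$. For small $a$, Lemma 3 gives a solution $V^a$ of $(E_{\varepsilon_*})$ with $\phi=w$. As $a\to0$, it converges to $V^0=v^0$ in $C([0,T];B^{2(m+N)})$. In the wave case $\partial_tV^a$ converges there too. In particular $|V^a|\gtrsim w$ for small $a$.

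Fix a unit vector $\omega\in\mathbb R^k$. For (NLS) define

$$G_0(r)=w(\cdot,r\omega),\qquad G_1^a(r)=V^a(T,\cdot,r\omega).$$

For (NLW) define

$$G_0(r)=|\nabla_x|^{1/2}w(\cdot,r\omega),\qquad G_1^a(r)=\langle\nabla_x\rangle^{-1/2}\partial_tV^a(T,\cdot,r\omega).$$

These curves lie in $\mathcal G$ because $m>N$, and $G_1^a\to G_1^0$ in $\mathcal G$.

For (NLS), the identity $|\partial_r(we^{\mp iTw^\alpha})|^2=|\partial_rw|^2(1+\alpha^2T^2w^{2\alpha})$ gives $I(G_1^0)\ge cT^2=c\eta^{-4}$. For (NLW), $I(G_1^0)>0$, because $G_1^0$ is nonzero and tends to zero at infinity.

*Step 2: the staircase.* Set $\delta=\eta^2b^{-2}=\eta^2a^{2/\alpha}$. By Lemma 4, as $a\to0$,

$$b^2Q_\delta(G_0)\to c_\chi\eta^2I(G_0),\qquad b^2Q_\delta(G_1^a)\to c_\chi\eta^2I(G_1^0).$$

We can therefore fix $a$ small, then $M$ large, then $L$ large, so that

$$b\,[G_0(R)]\le C\eta,\qquad\begin{cases}b\,[G_1^a(R)]\ge c/\eta&\text{for (NLS)},\\ ba^{-1/2}[G_1^a(R)]\ge c/\eta&\text{for (NLW)}.\end{cases}\tag{13}$$

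The equation in $(E_{\varepsilon_*})$ contains no $y$-derivatives. Hence

$$v_*(t,x,y)=V^a(t,x,R(y)\omega)$$

also solves it, with datum $\phi(x,y)=w(x,R(y)\omega)$. By the properties of $R$, we have $\phi\in\bigcap_iB^i$, $v_*\in C([0,T];B^{2(m+N)})$ and $|v_*|\gtrsim w$.

*Step 3: restoring dispersion in $y$.* Keep $a$ and $b$ fixed, and let $\lambda\to\infty$ in (9). Then $\varepsilon\to\varepsilon_*$, and Lemma 3 gives solutions $v_\varepsilon\to v_*$ with datum $\phi$.

For (NLS), by (10), the initial and final norms of the rescaled solution converge to $b[G_0(R)]$ and $b[G_1^a(R)]$.

For (NLW), the symbol of $\Omega_\lambda$ converges pointwise to that of $|\nabla_x|$. By (11) and dominated convergence, the initial norm converges to $b[G_0(R)]$. The final norm is at least

$$ba^{-1/2}\big[\langle\Omega_\lambda\rangle^{-1/2}\partial_tv_\varepsilon(T)\big]\longrightarrow ba^{-1/2}[G_1^a(R)].$$

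In both cases the final time $t_0T$ tends to zero, so (13) gives norm inflation. This completes the proofs of Theorems A and B. $\square$
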